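\documentclass{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}

\newcommand{\R}{\mathcal R}
\newcommand{\Sg}{\mathcal S}
\newcommand{\one}{\mathbf 1}

\title{Connected graphs of given order and size \\ with maximum spectral radius: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Brualdi--Solheid problem of 1986 asks for the connected graphs of given order and size
whose adjacency spectral radius is largest.
Stevanovi\'c recently solved it with a computer-assisted proof.
We give a short, self-contained proof of his theorem, ties included, in which every step can be checked by hand.
Summing the eigenvalue equations over one set of vertices gives an upper bound on a single quantity.
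A graph that does at least as well as both candidates satisfies two lower bounds on the same quantity,
and the three bounds are incompatible unless the graph is one of the candidates.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $\rho(G)$ is the spectral radius of the adjacency matrix $A(G)$.
Call a connected graph \emph{extremal} if no connected graph with the same order $n$ and size $m$
has a larger spectral radius.
The problem of finding the extremal graphs goes back to Brualdi and Solheid~\cite{BS},
who showed that they are threshold graphs.
Without the connectivity condition, the maximum for a given size was found by Rowlinson~\cite{Row}.

Put $e=m-n+1$. The cases $e\le3$ are in~\cite{BS}.
Cvetkovi\'c and Rowlinson~\cite{CR} treated fixed $e$ and large $n$,
Bell~\cite{Bell} treated $e=\binom r2$,
and Olesky, Roy and van den Driessche~\cite{ORD} treated a range of orders for $e=\binom r2-1$.
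Damnjanovi\'c~\cite{Dam} covered $e\le130$, with the help of a computer, and also $n\ge e+2+13\sqrt e$.
The general case was settled by Stevanovi\'c~\cite{Ste}, whose notation we keep.

Define integers $k\ge1$ and $t$ by
\[
e=\binom k2+t,\qquad 0\le t<k.
\]
The \emph{dense core} $\R_e$ consists of $K_k$ and, if $t>0$, one more vertex with $t$ neighbours in $K_k$.
The \emph{star core} is $\Sg_e=K_{1,e}$.
With $\vee$ denoting the join, the two candidates are
\[
D_{n,e}=K_1\vee[\R_e\cup(n-1-|V(\R_e)|)K_1],
\qquad
V_{n,e}=K_1\vee[\Sg_e\cup(n-e-2)K_1].
\]
The first exists whenever $n\ge2$ and $n-1\le m\le\binom n2$, the second only when $n\ge e+2$.
For $e\ge4$, the order at which the lead changes is described by Damnjanovi\'c's cubic~\cite{Dam}
\begin{equation}\label{eq:cubic}
\begin{aligned}
\Psi_e(\lambda)={}&(k-1)(k-2)(k^2-3k+4t)\lambda^3\\
&-[k^5-6k^4+(4t+15)k^3-(20t+18)k^2+(8t^2+24t+8)k-4t^2-12t]\lambda^2\\
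&-2e[k^3+(t-4)k^2-(3t-5)k+4t^2-2t-2]\lambda+2et(k-t-1)(k^2-3k+2t).
\end{aligned}
\end{equation}
Denote its largest real root by $\psi_e$, and put
\begin{equation}\label{eq:omega}
\omega_e=e+2+\frac{\psi_e(\psi_e+1)(\psi_e^2-\psi_e-2e)}{\psi_e^2-e}.
\end{equation}

\begin{Th}[Stevanovi\'c~\cite{Ste}]\label{thm:main}
Let $n\ge2$, $n-1\le m\le\binom n2$ and $e=m-n+1$.
Up to isomorphism, the extremal graphs of order $n$ and size $m$ are exactly the following:
\begin{enumerate}[label=(\roman*),nosep]
\item $D_{n,e}$, if $e\le3$, or if $e\ge4$ and $n<\omega_e$;
\item $D_{n,e}$ and $V_{n,e}$, if $e\ge4$ and $n=\omega_e$;
\item $V_{n,e}$, if $e\ge4$ and $n>\omega_e$.
\end{enumerate}
\end{Th}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:main}.

\paragraph{Method and relation to earlier work.}
An extremal graph has the form $K_1\vee H$.
As in~\cite{Ste}, we fix $\lambda$ and compare the graphs $H$ by means of a walk generating function $W_H(\lambda)$.
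This function is classical~\cite{CDS} and is essentially the coronal of~\cite{MM};
an equivalent rational function is used for such comparisons in~\cite{Dam}.
We also take from~\cite{Ste} the plan of proving
\[
W_H(\lambda)<\max\{W_{\R_e}(\lambda),W_{\Sg_e}(\lambda)\}
\]
for every other threshold graph $H$ with $e$ edges,
and the idea of keeping the star in this comparison when $V_{n,e}$ does not exist.

In~\cite{Ste} the displayed inequality is obtained, for $\lambda>\rho(\R_e)$, by an induction over complete split graphs
with a real clique size, supported by machine-checked polynomials with up to $16{,}717$ terms.
The orders $n\le e+1$ require a further $1766$ Sturm computations there.
Our contribution is a direct proof of the inequality for $\lambda>k$, which is all that Theorem~\ref{thm:main} needs.
We sum the resolvent equations over the $k$ vertices of largest weight.
Such summations are a standard device; for related spectral bounds see~\cite{Sta,CW}.
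The point is that the resulting bound combines linearly with the two assumptions
$W_H\ge W_{\R_e}$ and $W_H\ge W_{\Sg_e}$, after which only an inequality between small counting parameters remains.
The orders $n\le e+1$ then follow at once from $\omega_e>e+2$.

We use no induction and no computer calculation.
Beyond the Perron--Frobenius theorem and the Rayleigh principle, everything is proved below,
including the known facts listed in the table. In particular, Rowlinson's theorem is not needed.

\begin{center}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}lll@{}}
\hline
Step & Role & Origin\\
\hline
Lemmas~\ref{lem:stepwise}--\ref{lem:weights} & Pass from $\rho$ to $W_H$ for threshold graphs $H$ & Known \cite{BS,CDS,Ste}\\
Lemma~\ref{lem:split} & Sum the resolvent equations over $k$ vertices & Standard device\\
Section~\ref{sec:two} & Compare the two candidates & Known \cite{Dam,Ste}, short proof\\
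Section~\ref{sec:three} & Exclude every other graph & New argument\\
\hline
\end{tabular}
\end{center}

\section{Core resolvents and a splitting identity}\label{sec:core}

A graph on $\{1,\dots,N\}$ is \emph{stepwise} if, whenever $ij$ is an edge and $i'<i$, $i'\ne j$,
the pair $i'j$ is also an edge. Thus either end of an edge may be lowered.
These are the threshold graphs, suitably labelled.

\begin{Lemma}[Brualdi and Solheid~\cite{BS}]\label{lem:stepwise}
Every extremal graph is of the form $K_1\vee H$ with $H$ stepwise.
\end{Lemma}

\begin{proof}
Let $G$ be extremal with Perron vector $y$, and label the vertices so that $y_0\ge y_1\ge\dots\ge y_{n-1}>0$.
Suppose that $u<v$, that $w\ne u$, and that $w$ is adjacent to $v$ but not to $u$.
For $G'=G-vw+uw$ we have $y^\top A(G')y\ge y^\top A(G)y$ and $(A(G')y)_u>\rho(G)y_u$.
The Rayleigh principle gives $\rho(G')>\rho(G)$, so $G'$ must be disconnected.

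If some vertex $w$ were at distance two from $0$, then $u=0$ and a common neighbour $v$ would give a connected $G'$.
Hence $0$ is adjacent to all other vertices.
Any such move inside $H=G-0$ now preserves connectivity, so none is available, and $H$ is stepwise.
\end{proof}

We call $H$ the \emph{core}, and we allow it to have isolated vertices.
We write $H\simeq H'$ if $H$ and $H'$ are isomorphic apart from isolated vertices.
For any graph $H$ and $\lambda>\rho(H)$, the \emph{weights} of the vertices are the entries of the positive vector
\[
x=(\lambda I-A(H))^{-1}\one=\sum_{j\ge0}\frac{A(H)^j\one}{\lambda^{j+1}}.
\]
They satisfy the resolvent equations
\begin{equation}\label{eq:res}
\lambda x_v=1+\sum_{u\sim v}x_u .
\end{equation}
The \emph{walk function} of $H$ is
\[
W_H(\lambda)=\sum_v(\lambda x_v-1)=\sum_{j\ge1}\frac{\one^\top A(H)^j\one}{\lambda^j}.
\]
It is nonnegative and nonincreasing in $\lambda$, and isolated vertices contribute nothing to it.
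Throughout the paper we abbreviate
\[
\theta=\lambda(\lambda+1),\qquad \mu=\lambda-k+1.
\]

\begin{Lemma}[Cone identity]\label{lem:cone}
Let $G=K_1\vee H$ have order $n$. Then $\rho(G)>\rho(H)$, and for $\lambda>\rho(H)$ the number
$\lambda^2-(n-1)-W_H(\lambda)$ has the same sign as $\lambda-\rho(G)$.
\end{Lemma}

\begin{proof}
The first claim holds because $H$ is a proper subgraph of the connected graph $G$.
Take $\lambda=\rho(G)$, and scale the Perron vector of $G$ so that the added vertex has entry $1$.
The other entries satisfy~\eqref{eq:res} and have sum $\lambda$, so $W_H(\lambda)=\lambda^2-(n-1)$.
Finally, $\lambda^2-W_H(\lambda)$ is strictly increasing on $(\rho(H),\infty)$.
\end{proof}

The identity in the next lemma is a form of the transfer formula in~\cite[Section~2]{Ste}.

\begin{Lemma}[Weights in a stepwise graph]\label{lem:weights}
Let $H$ be stepwise with at least one edge, let $\lambda>\rho(H)$, and let $d$ be the degree of vertex $1$.
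If $u<v$, then $x_u\ge x_v$, and the inequality is strict if some third vertex is adjacent to $u$ but not to $v$.
The non-isolated vertices are $1,\dots,d+1$, and
\begin{equation}\label{eq:apex}
\theta x_1=W_H(\lambda)+\lambda+d+1.
\end{equation}
\end{Lemma}

\begin{proof}
Every neighbour of $v$ other than $u$ is a neighbour of $u$.
Subtracting the equations~\eqref{eq:res} for $u$ and $v$ therefore shows that $(\lambda+A(H)_{uv})(x_u-x_v)$
is the total weight of the third vertices adjacent to $u$ but not to $v$. This proves the first claim.

By the stepwise property, the neighbours of $1$ are $2,\dots,d+1$ and all later vertices are isolated.
Hence $x_1+\dots+x_{d+1}=(\lambda+1)x_1-1$, and $W_H(\lambda)=\lambda[(\lambda+1)x_1-1]-(d+1)$.
\end{proof}

\begin{Lemma}[Splitting identity]\label{lem:split}
Let $H$ be a graph in which every edge meets the vertex set $K=\{1,\dots,k\}$, and let $\lambda>\rho(H)$.
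Let $F$ be the set of non-adjacent pairs in $K$, and $B$ the set of edges $ij$ with $i\le k<j$. Then
\begin{equation}\label{eq:split}
\mu W_H(\lambda)=k(k-1)+\sum_{ij\in B}(\mu x_i+\lambda x_j)-\lambda\sum_{uv\in F}(x_u+x_v).
\end{equation}
\end{Lemma}

\begin{proof}
Put $X=x_1+\dots+x_k$. Summing~\eqref{eq:res} first over $K$ and then over the other vertices, we get
\[
\mu X=k+\sum_{ij\in B}x_j-\sum_{uv\in F}(x_u+x_v),
\qquad
W_H(\lambda)=\lambda X-k+\sum_{ij\in B}x_i .
\]
Eliminate $X$ and use $\lambda-\mu=k-1$.
\end{proof}

\section{The dense core and the star}\label{sec:two}

In this section $k\ge3$. For $\lambda\ge k$ both walk functions are defined, since $\rho(\R_e)<k$ and $\rho(\Sg_e)=\sqrt e<k$.
Consider the following polynomials in $\lambda$:
\[
P=\theta[k(k-1)+t]+t(\mu+t)(\lambda+k+1),\qquad Q=\mu\theta-t(\mu+t).
\]

\begin{Lemma}[The two walk functions]\label{lem:two}
For $\lambda\ge k$ we have $Q>0$ and
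\[
W_{\Sg_e}(\lambda)=\frac{e(2\lambda+e+1)}{\lambda^2-e},
\qquad
W_{\R_e}(\lambda)=\frac PQ\ge\frac{2e}{\mu}+\frac{t^2}{\mu^2}.
\]
\end{Lemma}

\begin{proof}
The inequalities $\mu\ge1$ and $t<\mu+t\le\lambda$ give $Q>0$.
The centre of the star has weight $(\lambda+e)/(\lambda^2-e)$ by~\eqref{eq:res},
and~\eqref{eq:apex} gives the first formula.

For $t=0$, identity~\eqref{eq:split} reads $W_{\R_e}=k(k-1)/\mu$, as required.
For $t>0$, let the vertex $k+1$ of $\R_e$ be adjacent to $1,\dots,t$, and let $a$ be the common weight of these $t$ vertices.
Then $\lambda x_{k+1}=1+ta$, so~\eqref{eq:split} and~\eqref{eq:apex} become
\[
\mu W_{\R_e}=k(k-1)+t+t(\mu+t)a,\qquad \theta a=W_{\R_e}+\lambda+k+1.
\]
Eliminating $a$ gives $W_{\R_e}=P/Q$.
Counting only the walks inside $K_k$ shows that $a\ge\sum_{j\ge0}(k-1)^j/\lambda^{j+1}=1/\mu$,
and the first of the two equations then gives the lower bound.
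\end{proof}

Now let $e\ge4$. As observed in~\cite{Ste}, multiplying out shows that the cubic~\eqref{eq:cubic} is
\begin{equation}\label{eq:Psi}
\Psi_e(\lambda)=4\bigl[e(2\lambda+e+1)Q-(\lambda^2-e)P\bigr].
\end{equation}
For $\lambda\ge k$ it therefore has the sign of $W_{\Sg_e}(\lambda)-W_{\R_e}(\lambda)$. On the same range the function
\begin{equation}\label{eq:omegafn}
\omega(\lambda):=\lambda^2+1-W_{\Sg_e}(\lambda)=e+2+\frac{\theta(\lambda^2-\lambda-2e)}{\lambda^2-e}
\end{equation}
is strictly increasing. The next proposition is essentially contained in~\cite[Section~4]{Dam}.

\begin{Prop}[A single crossing]\label{prop:cross}
Let $e\ge4$. Then $\psi_e>k$ and $\omega_e=\omega(\psi_e)>e+2$.
For every $\lambda\ge k$, the difference $W_{\Sg_e}(\lambda)-W_{\R_e}(\lambda)$ has the same sign as $\lambda-\psi_e$.
\end{Prop}

\begin{proof}
Let $\lambda_0$ be the positive root of $\lambda^2-\lambda-2e$. Then $k\le\lambda_0<k+1$ and $\omega(\lambda_0)=e+2$.
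By~\eqref{eq:cubic}, the leading coefficient of $\Psi_e$ is positive and $\Psi_e(0)\ge0$, so $\Psi_e$ has a root in $(-\infty,0]$.
On $(0,\infty)$ it thus has the sign of a quadratic with positive leading coefficient.
It suffices to show that $\Psi_e$ is negative at $k-1$ and at some point of $[\lambda_0,\infty)$.
Indeed, it is then negative on $[k-1,\psi_e)$ and positive on $(\psi_e,\infty)$, with $\psi_e>\lambda_0$, and all the claims follow.

For $k=3$ we have $\Psi_4=8(\lambda^3-4\lambda^2-6\lambda+2)$ and $\Psi_5=16\lambda(\lambda^2-5\lambda-10)$.
Both are negative at $2$ and at $4$.

Let $k\ge4$. At $\lambda=k-1$ we have $Q=-t^2$, $P>0$ and $\lambda^2-e=\binom{k-1}2-t\ge k-1-t\ge0$.
The two terms of~\eqref{eq:Psi} are thus nonpositive, and they do not both vanish. Hence $\Psi_e(k-1)<0$.

At $\lambda=\lambda_0$, write $\lambda=k+\tau$ with $0\le\tau<1$. Then
\[
\mu=1+\tau,\qquad 2e=\lambda(\lambda-1),\qquad W_{\Sg_e}=e+\lambda-1,\qquad
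t=\tfrac12\tau(2k-1+\tau)\ge\tau(\lambda-1).
\]
The lower bound in Lemma~\ref{lem:two} and the inequality $\lambda\ge4+\tau$ give
\begin{align*}
\mu^2(W_{\R_e}-W_{\Sg_e})
&\ge e(1-\tau^2)+t^2-(1+\tau)^2(\lambda-1)\\
&\ge\frac{\lambda-1}2\bigl[\lambda(1+\tau^2)-2-4\tau-4\tau^2\bigr]
\ge\frac{\lambda-1}2(1-\tau)^2(2+\tau)>0.
\end{align*}
Hence $\Psi_e(\lambda_0)<0$.
\end{proof}

\section{Three inequalities for intermediate cores}\label{sec:three}

Throughout this section $e\ge4$, and $H$ is a stepwise graph with $e$ edges such that $H\not\simeq\R_e$ and $H\not\simeq\Sg_e$.
We add isolated vertices, if necessary, so that $H$ has more than $k$ vertices.

\subsection{Counting edges}

Put $K=\{1,\dots,k\}$.
The vertices $k$ and $k+1$ are not adjacent, since otherwise $H$ would contain $K_{k+1}$, which has more than $e$ edges.
Consequently every edge meets $K$, and Lemma~\ref{lem:split} applies.
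With $F$ and $B$ as in that lemma, and $d$ the degree of vertex $1$, set
\[
f=|F|,\qquad r=\deg(k+1),\qquad g=d-k,\qquad C=\binom{k-1}2 .
\]
Then $|B|=f+t$, and the neighbours of $k+1$ are $1,\dots,r$.
The set $B$ is not empty, because otherwise $f=t=0$ and $H\simeq K_k=\R_e$. Hence $r\ge1$ and $g\ge0$.
Each of the $g$ vertices $k+2,\dots,d+1$ lies on an edge of $B$, so
\begin{equation}\label{eq:count}
r+g\le f+t .
\end{equation}
Since vertex $1$ is adjacent to the rest of $K$, the set $\{2,\dots,k\}$ spans $C-f$ edges.
As $H$ is not a star, some edge avoids vertex $1$, and therefore the vertices $2$ and $3$ are adjacent. Thus
\begin{equation}\label{eq:Cf}
0<C-f\le e-d .
\end{equation}
The following estimate will be used in the last case of the proof of Theorem~\ref{thm:strict}.

\begin{Lemma}[A counting estimate]\label{lem:Z}
Suppose that $f<t$, $r\ge2$ and $g\ge1$, and let
\[
Z=t(t-1)-(t-f)(r-1)\frac{C}{C-f}.
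\]
Then $Z\ge t(g-f)$ and $Z\ge\frac12(t-1)g>0$.
\end{Lemma}

\begin{proof}
Note that $t\ge2$, since $2t>f+t\ge r+g\ge3$.
The vertices $1,\dots,r$ are adjacent to $k+1$, and hence to all other vertices of $K$.
So if $f>0$, then $r\le k-2$, whence $k\ge4$ and $C\ge k-1\ge t$.
Whether or not $f>0$, it follows that $(t-f)C\le t(C-f)$. By~\eqref{eq:count},
\[
Z\ge t(t-1)-t(r-1)=t(t-r)\ge t(g-f).
\]
This is the first inequality, and it implies the second when $g\ge2f$.

Let $g<2f$, so that $f>0$, $r\le k-2$ and $k\ge4$. Counting the edges of $\{2,\dots,k\}$ that meet $\{2,\dots,r\}$ gives
\[
C-f\ge\binom{r-1}2+(r-1)(k-r)=(r-1)\Bigl(k-1-\frac r2\Bigr)\ge\frac{(r-1)k}2 .
\]
Therefore $(r-1)C/(C-f)\le r-1+2f/k\le t+f-1-g+2f/k$, and so
\[
Z\ge f(f-1)+(t-f)\Bigl(g-\frac{2f}k\Bigr).
\]
If $g\ge f$, then $f>g/2$ and $2f/k\le g/2$, so $Z\ge(f-1)g/2+(t-f)g/2=(t-1)g/2$.
If $g<f$, then $f(f-1)\ge fg$ and $2f(t-f)/k\le t^2/(2k)<t/2$, so $Z\ge tg-t/2\ge tg/2$.
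\end{proof}

\subsection{The three inequalities}

Fix $\lambda>\max\{k,\rho(H)\}$, so that $\mu>1$. Write $W=W_H(\lambda)$ and
\[
Y=x_2+\dots+x_r,\qquad \eta=(\mu-1)x_1-1,\qquad
\Theta=\mu W-k(k-1)-t-t(\mu+1)x_1,
\]
where $Y=0$ if $r=1$. The structure of $H$ bounds $\Theta$ from above,
and each of the two comparisons that we wish to refute bounds it from below.

\begin{Lemma}[Bounds on $\Theta$]\label{lem:three}
We have
\begin{align}
\Theta&\le f\eta+(t-f)Y, \tag{U}\label{U}\\
\Theta&\ge t(t-1)x_1-\frac{t(\mu+t)}{\theta}\,g &&\text{if }W\ge W_{\R_e}(\lambda), \tag{R}\label{R}\\
\Theta&>C\eta+\frac{t(\mu+1)}{\theta}\,(C-f) &&\text{if }W\ge W_{\Sg_e}(\lambda). \tag{S}\label{S}
\end{align}
\end{Lemma}

\begin{proof}
The weights are nonincreasing by Lemma~\ref{lem:weights}.
In~\eqref{eq:split} we therefore have $x_i\le x_1$ and $x_j\le x_{k+1}\le x_u,x_v$.
Since $\lambda x_{k+1}=1+x_1+Y$ and $\mu x_1=1+x_1+\eta$, this gives
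\begin{align*}
\mu W-k(k-1)&\le(f+t)(2+2x_1+\eta+Y)-2f(1+x_1+Y)\\
&=t(2+2x_1+\eta)+f\eta+(t-f)Y .
\end{align*}
As $2+2x_1+\eta=1+(\mu+1)x_1$, we obtain~\eqref{U}.

By~\eqref{eq:apex} we have $W+\lambda+k+1=\theta x_1-g$. Hence Lemma~\ref{lem:two} gives
\begin{align*}
Q\,(W-W_{\R_e})&=\theta[\mu W-k(k-1)-t]-t(\mu+t)(W+\lambda+k+1)\\
&=\theta[\Theta-t(t-1)x_1]+t(\mu+t)g,
\end{align*}
and~\eqref{R} follows because $Q>0$.

For~\eqref{S}, define $\kappa$ by $(\mu+1)(\lambda+e)=\theta(1+\kappa)$. Then
\[
\theta\kappa=(\mu+1)e-(k-1)\lambda=C(\mu-1)+t(\mu+1).
\]
By Lemma~\ref{lem:two}, $(\lambda^2-e)(W-W_{\Sg_e})=\theta(W+1)-(\lambda+e)(W+\lambda+e+1)$.
Multiply by $(\mu+1)/\theta$ and use~\eqref{eq:apex}:
\begin{align*}
\frac{(\mu+1)(\lambda^2-e)}{\theta}\,(W-W_{\Sg_e})
&=(\mu+1)(W+1)-(1+\kappa)(W+\lambda+e+1)\\
&=\mu W-(k-1)-e-\kappa(\theta x_1+e-d)\\
&=\Theta-C\eta-\kappa(e-d).
\end{align*}
The last step uses $\theta\kappa x_1=C(\eta+1)+t(\mu+1)x_1$ and $(k-1)+e+C=k(k-1)+t$.
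Now~\eqref{S} follows from~\eqref{eq:Cf} and $\kappa>t(\mu+1)/\theta\ge0$.
\end{proof}

\subsection{Strict domination}

\begin{Th}[Strict domination]\label{thm:strict}
Let $H$ be a stepwise graph with $e\ge4$ edges such that $H\not\simeq\R_e$ and $H\not\simeq\Sg_e$.
For every $\lambda>\max\{k,\rho(H)\}$,
\[
W_H(\lambda)<\max\{W_{\R_e}(\lambda),W_{\Sg_e}(\lambda)\}.
\]
\end{Th}

\begin{proof}
Suppose not. Then \eqref{U}, \eqref{R} and~\eqref{S} all hold. Comparing~\eqref{S} with~\eqref{U} gives
\[
\eta+\frac{t(\mu+1)}{\theta}<\frac{(t-f)Y}{C-f}.
\]
Use this to eliminate $\eta$ from~\eqref{U}, bound $\Theta$ from below by~\eqref{R}, and multiply by $\theta$. The result is
\begin{equation}\label{eq:key}
t(t-1)(\theta x_1-g)-t(\mu+1)(g-f)\le\theta\,(t-f)\,Y\,\frac{C}{C-f},
\end{equation}
with strict inequality if $f>0$. We also have, by~\eqref{eq:apex} and $k>t$,
\begin{equation}\label{eq:large}
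\theta x_1\ge\theta x_1-g=W+\mu+2k>\mu+1+2t .
\end{equation}
We distinguish three cases.

\emph{Case 1: $f\ge t$ or $r=1$.}
The right side of~\eqref{eq:key} is at most zero.
Since $g-f\le t-1$ by~\eqref{eq:count}, the left side is at least $t(t-1)(\theta x_1-g-\mu-1)$.
By~\eqref{eq:large} this is nonnegative, and it is positive if $t\ge2$.
Hence $t\le1$, and equality holds in~\eqref{eq:key}, which forces $f=0$.
But then $H$ consists of $K_k$ and at most one pendant edge, apart from isolated vertices. Thus $H\simeq\R_e$, a contradiction.

\emph{Case 2: $f<t$ and $g=0$.}
Every edge of $B$ now ends at $k+1$. So $r=f+t$, and $f>0$ because $H\not\simeq\R_e$.
Vertex $k$ is adjacent to $1$ but not to $k+1$, so $x_{k+1}<x_1$ by Lemma~\ref{lem:weights}.
Therefore $\lambda x_1=1+x_2+\dots+x_{k+1}<1+kx_1$, which says that $\eta<0$.
Since $Y\le(r-1)x_1$, inequalities~\eqref{R} and~\eqref{U} give the contradiction
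\[
t(t-1)x_1\le\Theta<(t-f)(t+f-1)x_1=[t(t-1)-f(f-1)]x_1 .
\]

\emph{Case 3: $f<t$, $r\ge2$ and $g\ge1$.}
Insert $Y\le(r-1)x_1$ into~\eqref{eq:key}. With $Z$ as in Lemma~\ref{lem:Z}, we get
\[
Z\,\theta x_1\le t(\mu+1)(g-f)+t(t-1)g\le(\mu+1)Z+2tZ .
\]
As $Z>0$, this contradicts~\eqref{eq:large}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $G$ be extremal and put $\lambda=\rho(G)$.
By Lemma~\ref{lem:stepwise}, $G=K_1\vee H$, where $H$ is stepwise and has $e$ edges.
Since $\lambda\ge\rho(D_{n,e})$, Lemma~\ref{lem:cone} gives $\lambda>\rho(H)$ and
\begin{equation}\label{eq:beatsR}
W_H(\lambda)=\lambda^2-(n-1)\ge W_{\R_e}(\lambda).
\end{equation}

If some edge of $H$ avoids vertex $1$, then the vertices $1,2,3$ span a triangle.
For $e\le2$ this is impossible, so $H\simeq\Sg_e\simeq\R_e$ and $G\cong D_{n,e}$.
For $e=3$ the core is $\R_3=K_3$ or $\Sg_3$, and $\lambda\ge\rho(D_{n,3})\ge3$. Lemma~\ref{lem:two} gives
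\[
W_{\R_3}(\lambda)-W_{\Sg_3}(\lambda)=\frac{6}{\lambda-2}-\frac{6(\lambda+2)}{\lambda^2-3}
=\frac{6}{(\lambda-2)(\lambda^2-3)}>0,
\]
so~\eqref{eq:beatsR} excludes the star.

From now on let $e\ge4$. We have $n\ge k+1$.
If $n=k+1$, then $G=K_n=D_{n,e}$ and $n<e+2<\omega_e$, in agreement with the theorem.
Otherwise $K_{k+1}$ is a proper subgraph of the connected graph $D_{n,e}$, and hence $\lambda>k$.
We claim that
\begin{equation}\label{eq:beatsS}
W_H(\lambda)\ge W_{\Sg_e}(\lambda).
\end{equation}
If $n\ge e+2$, this follows from $\lambda\ge\rho(V_{n,e})$ and Lemma~\ref{lem:cone}.
If $n\le e+1$, we use Proposition~\ref{prop:cross}.
For $\lambda<\psi_e$ it gives $W_{\Sg_e}(\lambda)<W_{\R_e}(\lambda)\le W_H(\lambda)$.
For $\lambda\ge\psi_e$ it gives $\omega(\lambda)\ge\omega_e>n$, and then by~\eqref{eq:omegafn}
\[
W_{\Sg_e}(\lambda)=\lambda^2+1-\omega(\lambda)<\lambda^2+1-n=W_H(\lambda).
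\]
This proves~\eqref{eq:beatsS}.

By~\eqref{eq:beatsR}, \eqref{eq:beatsS} and Theorem~\ref{thm:strict}, either $H\simeq\R_e$ or $H\simeq\Sg_e$.
That is, $G$ is $D_{n,e}$ or $V_{n,e}$.
If $G\cong D_{n,e}$, then~\eqref{eq:beatsS} and Proposition~\ref{prop:cross} give $\lambda\le\psi_e$, and
\[
n=\lambda^2+1-W_{\R_e}(\lambda)\le\omega(\lambda)\le\omega_e .
\]
If $G\cong V_{n,e}$, then~\eqref{eq:beatsR} and Proposition~\ref{prop:cross} give $\lambda\ge\psi_e$, and $n=\omega(\lambda)\ge\omega_e$.
So the only extremal graph is $D_{n,e}$ when $n<\omega_e$, and $V_{n,e}$ when $n>\omega_e$.

Finally, let $n=\omega_e$. Then $n>e+2$, so both candidates exist, and
\[
\psi_e^2-(n-1)=W_{\Sg_e}(\psi_e)=W_{\R_e}(\psi_e).
\]
By Lemma~\ref{lem:cone} both have spectral radius $\psi_e$, and hence both are extremal.\hfill\qedsymbol

\begin{thebibliography}{99}

\bibitem{Bell}
F.~K. Bell, On the maximal index of connected graphs,
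\emph{Linear Algebra Appl.} 144 (1991), 135--151.

\bibitem{BS}
R.~A. Brualdi and E.~S. Solheid, On the spectral radius of connected graphs,
\emph{Publ. Inst. Math. (Beograd) (N.S.)} 39(53) (1986), 45--54.

\bibitem{CW}
Y.-J. Cheng and C.-w. Weng, A matrix realization of spectral bounds, arXiv:2307.03880.

\bibitem{CDS}
D.~Cvetkovi\'c, M.~Doob and H.~Sachs, \emph{Spectra of Graphs: Theory and Application},
Academic Press, New York, 1980.

\bibitem{CR}
D.~Cvetkovi\'c and P.~Rowlinson, On connected graphs with maximal index,
\emph{Publ. Inst. Math. (Beograd) (N.S.)} 44(58) (1988), 29--34.

\bibitem{Dam}
I.~Damnjanovi\'c, On the maximum spectral radius of connected graphs with a prescribed order and size,
arXiv:2503.17883 (2025).

\bibitem{MM}
C.~McLeman and E.~McNicholas, Spectra of coronae,
\emph{Linear Algebra Appl.} 435 (2011), 998--1007.

\bibitem{ORD}
D.~D. Olesky, A.~Roy and P.~van den Driessche, Maximal graphs and graphs with maximal spectral radius,
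\emph{Linear Algebra Appl.} 346 (2002), 109--130.

\bibitem{Row}
P.~Rowlinson, On the maximal index of graphs with a prescribed number of edges,
\emph{Linear Algebra Appl.} 110 (1988), 43--53.

\bibitem{Sta}
R.~P. Stanley, A bound on the spectral radius of graphs with $e$ edges,
\emph{Linear Algebra Appl.} 87 (1987), 267--269.

\bibitem{Ste}
D.~Stevanovi\'c, The maximum spectral radius of connected graphs with prescribed order and size,
arXiv:2610.34905 (2026).

\end{thebibliography}

\end{document}
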